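\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\Cycl}{\mathrm{Cycl}}

\begin{document}

\title[The threshold $\sqrt2$ in Gromov's embedding problem]
{The four-point condition and the threshold $\sqrt2$\\ in Gromov's embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\CAT$ space, $\Cycl_4(0)$ space, the $\boxtimes$-inequalities,
symmetric space, distortion, random metric space}
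\subjclass[2020]{Primary 53C23; Secondary 51F30, 60C05}

\begin{abstract}
Gromov asked which metric spaces embed isometrically into a $\CAT$ space.
His four-point condition $\Cycl_4(0)$ is necessary but not sufficient, and the
problem is undecidable for finite spaces with squared distances in
$\{1,\dots,2r\}$, for some fixed $r$. We prove that for every $r$, almost every
$\Cycl_4(0)$ space of this kind nevertheless embeds isometrically. For real
distances, almost every $n$-point $\Cycl_4(0)$ space embeds into a symmetric
space of noncompact type with distortion $1+o(1)$. Behind these results is a
sharp threshold for the ratio $L$ of the largest distance to the smallest.
Every finite space with $L\le\sqrt2$ embeds isometrically into a $\CAT$ space.
For each bound $L>\sqrt2$, embeddability is undecidable, and the worst-case
distortion is exactly $L/\sqrt2$, even among $\Cycl_4(0)$ spaces.
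\end{abstract}

\maketitle

\section{Introduction}

Gromov asked for a description of the metric spaces that are isometric to
subsets of $\CAT$ spaces, or of Hadamard manifolds (see
\cite[Section 1.19+]{Gr1}, \cite[\S15]{Gr2} and \cite[Section 1.4]{ANN}).
The basic necessary condition is his four-point condition $\Cycl_4(0)$.
Toyoda \cite{T2} showed that it implies all of Gromov's other cycle conditions.
In this paper we show that for almost all finite spaces it implies
embeddability itself. We also locate the exact point, in terms of the spread
of the distances, at which Gromov's problem passes from trivial to undecidable.

\begin{definition}
Let $n\ge4$. A metric space $(X,d_X)$ is $\Cycl_n(0)$ if for each
$f\colon\Z/n\Z\to X$ one can find $g\colon\Z/n\Z\to\R^2$ with
$\|g(i)-g(j)\|\le d_X(f(i),f(j))$ for all adjacent $i,j$, and with the
opposite inequality for all nonadjacent $i,j$.
\end{definition}

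Subsets of $\CAT$ spaces are $\Cycl_n(0)$ for all $n$ \cite{Gr2}.
The following is known about the case $n=4$; both parts are proved in \cite{T2}.

\begin{theorem}[Gromov \cite{Gr2}, Toyoda \cite{T2}]\label{known-th}
Let $(X,d)$ be a metric space.
\begin{enumerate}
\item[$(1)$] $X$ is $\Cycl_4(0)$ exactly when the \emph{$\boxtimes$-inequalities}
\begin{multline*}
t(1-t)d(x,z)^2+s(1-s)d(y,w)^2\le(1-t)(1-s)d(x,y)^2\\
+t(1-s)d(y,z)^2+ts\,d(z,w)^2+(1-t)s\,d(w,x)^2
\end{multline*}
hold for all $x,y,z,w\in X$ and $s,t\in[0,1]$.
\item[$(2)$] If $X$ is $\Cycl_4(0)$, then it is $\Cycl_n(0)$ for every $n\ge4$.
\end{enumerate}
\end{theorem}

The condition $\Cycl_4(0)$ suffices for embeddability when $X$ has at most five
points \cite{T1,LP}. It does not suffice for six points, by an example of
Lebedeva (see \cite[\S7.2]{AKP} and \cite{T3}). Recently it was shown that no
effective criterion exists at all.

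\begin{theorem}[\cite{FS}]\label{FS-th}
There is a finite set of rational numbers such that no algorithm decides
whether a finite metric space with squared distances in this set embeds
isometrically into a $\CAT$ space.
\end{theorem}

After rescaling, the squared distances in Theorem \ref{FS-th} lie in
$\{1,\dots,2r\}$ for some $r$. Our main theorem says that in this very setting,
the four-point condition is almost always sufficient. We write
$[n]=\{1,\dots,n\}$. The \emph{distortion} of an injective map is the product
of the Lipschitz constants of the map and of its inverse.

\begin{theorem}\label{main-th}
The following two statements hold.
\begin{enumerate}
\item[$(1)$] For each integer $r\ge1$ there is $\gamma>0$ with the following
property. For all large $n$, among the $\Cycl_4(0)$ metrics on $[n]$ with
squared distances in $\{1,\dots,2r\}$, a proportion of at least
$1-e^{-\gamma n}$ embed isometrically into a $\CAT$ space.
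\item[$(2)$] Choose a $\Cycl_4(0)$ metric on $[n]$ of diameter at most $1$ at
random, uniformly with respect to Lebesgue measure on the squared distances.
For all large $n$, with probability at least $1-1/n$, it embeds into a
symmetric space of noncompact type with distortion at most $1+n^{-1/80}$.
\end{enumerate}
\end{theorem}

\subsection{The threshold $\sqrt2$}
The \emph{aspect ratio} of a finite metric space is its largest distance
divided by its smallest nonzero distance. The embeddings in Theorem
\ref{main-th} come from the following sufficient condition, which does not
depend on the number of points.

\begin{theorem}\label{embedding-th}
A finite metric space of aspect ratio at most $\sqrt2$ embeds isometrically
into a $\CAT$ space. If its aspect ratio is less than $\sqrt2$, it embeds
isometrically into a symmetric space of noncompact type, and in particular
into a Hadamard manifold.
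\end{theorem}

No statement of this kind holds for Euclidean targets. Indeed, take two sets of
$m$ points, with distance $L$ inside each set and distance $1$ between the
sets. This space is Euclidean only if $L^2\le m/(m-1)$.

Immediately above $\sqrt2$, Gromov's problem has its full difficulty.

\begin{theorem}\label{undecidable-th}
For every $L>\sqrt2$ there is a finite set $\Lambda\subseteq[1,L]$ such that no
algorithm decides whether a finite metric space with nonzero distances in
$\Lambda$ embeds isometrically into a $\CAT$ space.
\end{theorem}

\subsection{The worst-case distortion}
For a finite metric space $X$, let $c(X)$ be the infimum of the distortions of
its embeddings into $\CAT$ spaces. Eskenazis, Mendel and Naor \cite{EMN} proved
that some metric spaces embed coarsely into no $\CAT$ space. Their metric
cotype inequality shows that $c(X)$ can be of the order of the aspect ratio.
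We find the exact extremal value.

\begin{theorem}\label{distortion-th}
Let $L>\sqrt2$. Every finite metric space $X$ of aspect ratio at most $L$
satisfies $c(X)\le L/\sqrt2$. Conversely, for every $\varepsilon>0$ and every
integer $p\ge4$, there is a finite metric space $X$ of aspect ratio $L$ such
that $c(X)\ge L/\sqrt2-\varepsilon$, and all subsets of $X$ with at most $p$
points embed isometrically into a Euclidean space.
\end{theorem}

By Theorem \ref{known-th}, these nearly extremal spaces are $\Cycl_n(0)$ for
all $n$. So Gromov's cycle conditions, which are almost always sufficient, do
not improve the worst case at all. We also obtain a complete list of the
moduli with which $\CAT$ spaces are universal.

\begin{corollary}\label{moduli-coro}
For nondecreasing functions $\omega,\Omega\colon[1,\infty)\to(0,\infty)$ with
$\omega\le\Omega$, the following are equivalent.
\begin{enumerate}
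\item[$(1)$] Every finite metric space $X$ whose nonzero distances are at least
$1$ has a map $f$ into a $\CAT$ space $Y$ with
\[
\omega(d_X(x,y))\le d_Y(f(x),f(y))\le\Omega(d_X(x,y))\qquad(x\ne y).
\]
\item[$(2)$] $\sup\omega\le\sqrt2\,\Omega(1)$.
\end{enumerate}
\end{corollary}

\subsection{What is not proved here}
Theorem \ref{main-th} is a statistical statement and depends on the chosen
measures, under which a typical space has aspect ratio $\sqrt2+o(1)$. Two
harder questions are not settled by this paper. The first is whether $c(X)$
can be computed to any prescribed accuracy. The second is whether there is a
sequence of bounded degree graphs that is an expander with respect to all
$\CAT$ spaces \cite[Question 19]{EMN}. The graphs behind Theorem
\ref{distortion-th} have unbounded degrees.

\subsection{Outline of the proofs}
Taking products shows that the vectors of squared distances of embeddable
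spaces form a convex set. So Theorem \ref{embedding-th} reduces to spaces with
the two distances $1$ and $\sqrt2$. We realize these asymptotically by explicit
matrices. The model for this construction is the cone over a flag complex,
which is $\CAT$ by Gromov's lemma \cite[Chapter II.5]{BH}.

For Theorem \ref{undecidable-th}, we encode an arbitrary finite space by
midpoints of segments. Each pair of points is handled by a six-point
configuration of the type used in Lebedeva's example.

For Theorem \ref{distortion-th}, we use the discrete tori of Mendel and Naor
\cite{MN} and, as in \cite{EMN}, barycenters over subcubes. The sharp constant
comes from following the variance of the subcubes.

For Theorem \ref{main-th}, we show that the four-point condition forces a
typical space to the threshold. We adapt the entropy method that Kozma,
Meyerovitch, Peled and Samotij \cite{KMPS} developed for the triangle
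inequality. The corresponding count of integer-valued metrics is due to Mubayi
and Terry \cite{MT}.

\subsection{Organization of the paper}
Section \ref{prelim-sec} collects the facts that we use. Theorems
\ref{embedding-th}, \ref{undecidable-th} and \ref{distortion-th} are proved in
Sections \ref{embedding-sec}, \ref{undecidable-sec} and \ref{distortion-sec},
respectively. Section \ref{entropy-sec} contains the entropy estimate, and
Section \ref{main-sec} contains the proof of Theorem \ref{main-th}.

\section{Preliminaries}\label{prelim-sec}

Let $E_n$ be the set of two-element subsets of $[n]$. We describe a metric $d$
on $[n]$ by the vector $D\in\R^{E_n}$ with $D_{ij}=d(i,j)^2$. The
$\boxtimes$-inequalities are linear in $D$. For $y=w$ they amount to the
triangle inequality for $d$. For $s=t=1/2$ they give
\begin{equation}\label{quad}
D_{xz}+D_{yw}\le D_{xy}+D_{yz}+D_{zw}+D_{wx}
\quad\text{for all distinct }x,y,z,w.
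\end{equation}

\subsection{$\CAT$ spaces}
Our $\CAT$ spaces are geodesic. The class of $\CAT$ spaces is closed under
rescaling, finite $\ell_2$-products, completion and ultralimits
\cite[Chapters II.1 and II.3]{BH}. By Reshetnyak's gluing theorem
\cite[Theorem II.11.1]{BH}, it is also closed under gluing along a geodesic
segment. If $m$ is the midpoint of $x$ and $x'$ in a $\CAT$ space $(Y,d)$, then
\begin{equation}\label{CN}
d(z,m)^2\le\tfrac12d(z,x)^2+\tfrac12d(z,x')^2-\tfrac14d(x,x')^2
\qquad(z\in Y).
\end{equation}

Suppose $Y$ is complete, and let $\mu$ be a finitely supported probability
measure on $Y$. The function $z\mapsto\int d(z,y)^2\,d\mu(y)$ has a unique
minimizer $b(\mu)$, the \emph{barycenter}. Its minimum $v(\mu)$ is the
\emph{variance}, and
\begin{equation}\label{variance}
\int d(z,y)^2\,d\mu(y)\ge v(\mu)+d(z,b(\mu))^2\qquad(z\in Y).
\end{equation}
See \cite[Propositions 4.3 and 4.4]{St}. Integrating \eqref{variance} in $z$
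with respect to $\mu$ gives
\begin{equation}\label{half}
v(\mu)\le\tfrac12\operatorname{diam}(\operatorname{supp}\mu)^2 .
\end{equation}

\subsection{Positive definite matrices}
Let $P_N=\mathrm{SL}_N(\R)/\mathrm{SO}(N)$ be the space of positive definite
symmetric $N\times N$ matrices of determinant $1$. It is a symmetric space of
noncompact type, with distance
\[
d(A,B)=\Bigl(\sum_{k=1}^N(\log\lambda_k)^2\Bigr)^{1/2},
\]
where $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $A^{-1}B$
\cite[Chapter II.10]{BH}. In particular, if $S$ and $T$ are commuting traceless
symmetric matrices, then $d(e^S,e^T)$ is the Hilbert--Schmidt norm of $S-T$.

\subsection{Entropy}
We write $h(\cdot)$ and $h(\cdot\mid\cdot)$ for differential entropy and its
conditional version, and $\mathrm{KL}(\cdot\,\|\,\cdot)$ for relative entropy.
Logarithms are natural, and $H(p)=-p\log p-(1-p)\log(1-p)$. We use the
following standard facts \cite{CT}. Entropy obeys the chain rule and does not
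increase under conditioning. The entropy of a random vector with values in a
set $K$ is at most $\log\operatorname{vol}K$, with equality for the uniform law.
Consequently, if a variable $\xi\in[0,2]$ lies in an interval $I$ with
probability $1-p$, then
\begin{equation}\label{grouping}
h(\xi)\le H(p)+p\log2+(1-p)\log|I| .
\end{equation}
Finally, if $\nu$ and $\pi$ are probability measures and $\nu(S)=1$, then
\begin{equation}\label{KL}
\mathrm{KL}(\nu\,\|\,\pi)\ge-\log\pi(S)\ge1-\pi(S).
\end{equation}

\section{Proof of Theorem \ref{embedding-th}}\label{embedding-sec}

We first treat spaces with two distances.

\begin{lemma}\label{matrix-lemma}
Let $n\ge2$ and $D\in\{1,2\}^{E_n}$. There are points
$A_1(t),\dots,A_n(t)\in P_{2n}$, for $t>0$, such that
\[
\lim_{t\to\infty}\frac{d(A_i(t),A_j(t))^2}{4t^2}=D_{ij}\qquad(i\ne j).
\]
\end{lemma}

\begin{proof}
Let $M$ be the symmetric $n\times n$ matrix with $M_{ii}=0$ and
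$M_{ij}=(D_{ij}-1)/n$ for $i\ne j$. Its operator norm is at most $(n-1)/n$, so
$\left(\begin{smallmatrix}I&M\\M&I\end{smallmatrix}\right)$ is positive
definite. Hence $\R^{2n}$ contains two orthonormal systems $v_1,\dots,v_n$ and
$w_1,\dots,w_n$ with $\langle w_i,v_j\rangle=M_{ij}$. Put
\[
S_i=v_iv_i^{\mathsf T}-w_iw_i^{\mathsf T},\qquad A_i=A_i(t)=e^{tS_i}.
\]
Since $v_i\perp w_i$, we have $S_iv_i=v_i$ and $S_iw_i=-w_i$. The matrix $S_i$
is traceless, and $d(I,A_i)=\sqrt2\,t$. Fix $i\ne j$.

\textsc{Case 1}: \emph{$D_{ij}=1$.}
The vectors $v_i,w_i,v_j,w_j$ are orthonormal. Thus $S_i$ and $S_j$ commute,
and $d(A_i,A_j)=2t$.

\textsc{Case 2}: \emph{$D_{ij}=2$.}
The triangle inequality through $I$ gives $d(A_i,A_j)^2\le8t^2$. The matrix
$A_i^{-1}A_j$ is similar to $BB^{\mathsf T}$, where
$B=e^{-tS_i/2}e^{tS_j/2}$, and
\[
\langle w_i,Bv_j\rangle
=\langle e^{-tS_i/2}w_i,\,e^{tS_j/2}v_j\rangle=e^t/n .
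\]
So $A_i^{-1}A_j$ has an eigenvalue that is at least $e^{2t}/n^2$. Exchanging
$i$ and $j$ shows that it also has an eigenvalue that is at most $n^2e^{-2t}$.
For $t>\log n$ these two eigenvalues are distinct, and therefore
$d(A_i,A_j)^2\ge8(t-\log n)^2$.

In both cases the limit is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding-th}]
Let $\mathcal C\subseteq\R^{E_n}$ be the set of vectors of squared distances of
$n$-tuples of points in finite products of rescaled copies of $P_{2n}$. Such
products are symmetric spaces of noncompact type. The set $\mathcal C$ is
closed under addition and under multiplication by positive numbers, so it is
convex. By Lemma \ref{matrix-lemma}, its closure contains $\{1,2\}^{E_n}$, and
hence the cube $[1,2]^{E_n}$. A convex subset of $\R^{E_n}$ has the same
interior as its closure. Therefore $(1,2)^{E_n}\subseteq\mathcal C$. After
rescaling, this is the second assertion.

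Now let $D\in[1,2]^{E_n}$. Then $D$ is a limit of vectors of squared distances
of $n$-tuples in $\CAT$ spaces. Take the ultralimit of these spaces, based at
the first points of the tuples. It is a $\CAT$ space that contains an $n$-tuple
with squared distances $D$. This proves the first assertion.
\end{proof}

\begin{remark}
For manifolds the strict inequality is needed. Consider five points
$x,x',y_1,y_2,y_3$ with $d(x,y_i)=d(x',y_i)=1$ and all other distances equal to
$\sqrt2$. In a $\CAT$ space, \eqref{CN} places each $y_i$ within $1/\sqrt2$ of
the midpoint of $x$ and $x'$. That point is then the midpoint of $y_1,y_2$ and
also of $y_1,y_3$. This is impossible in a Riemannian manifold, where geodesics
do not branch.
\end{remark}

\section{Proof of Theorem \ref{undecidable-th}}\label{undecidable-sec}

Let $Z=\{z_1,\dots,z_n\}$ be a metric space of diameter at most
$\delta\le1/2$, and write $\delta_{ij}=d_Z(z_i,z_j)$. Define a space $\hat Z$
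with $3n$ points $x_i^+,x_i^-,u_i$ as follows. For $i\ne j$ and all signs
$\sigma,\tau$, set
\begin{gather*}
d(x_i^+,x_i^-)=2,\qquad d(u_i,x_i^\sigma)=\sqrt2,\qquad
d(x_i^\sigma,x_j^\tau)=\sqrt{2+\delta_{ij}^2},\\
d(u_i,x_j^\sigma)=1+\sqrt{1+\delta_{ij}^2},\qquad
d(u_i,u_j)=2+\delta_{ij}.
\end{gather*}
All these numbers lie in $[\sqrt2,2+\delta]\subseteq[\sqrt2,2\sqrt2]$, so $d$ is
a metric.

\begin{lemma}\label{gadget-lemma}
$\hat Z$ embeds isometrically into a $\CAT$ space if and only if $Z$ does.
\end{lemma}

\begin{proof}
Suppose that $\hat Z$ lies in a $\CAT$ space, and let $m_i$ be the midpoint of
$x_i^+$ and $x_i^-$. By \eqref{CN}, we have $d(u_i,m_i)\le1$ and
$d(x_j^\sigma,m_i)^2\le1+\delta_{ij}^2$ for $j\ne i$. A second application of
\eqref{CN} gives $d(m_i,m_j)\le\delta_{ij}$. On the other hand,
\[
2+\delta_{ij}=d(u_i,u_j)\le1+d(m_i,m_j)+1 .
\]
Thus $z_i\mapsto m_i$ is an isometric embedding.

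Conversely, suppose that $Z$ lies in a $\CAT$ space $Y$. Let $e_1,\dots,e_n$ be
the standard basis of $\R^n$, and put $x_i^\pm=(z_i,\pm e_i)\in Y\times\R^n$.
For each $i$, take a copy of the solid Euclidean triangle with vertices
$(\pm1,0)$ and $(0,1)$. Glue it to $Y\times\R^n$ by identifying $(s,0)$ with
$(z_i,se_i)$ for $|s|\le1$, and call its free vertex $u_i$. The resulting space
is $\CAT$, and it contains $Y\times\R^n$ and the triangles isometrically. This
gives the first three distances in the definition of $\hat Z$. For $i\ne j$,
the other two are
\begin{align*}
d(u_i,x_j^\sigma)&=\min_{|s|\le1}
\Bigl(\sqrt{1+s^2}+\sqrt{\delta_{ij}^2+s^2+1}\Bigr),\\
d(u_i,u_j)&=\min_{|s|,|t|\le1}
\Bigl(\sqrt{1+s^2}+\sqrt{\delta_{ij}^2+s^2+t^2}+\sqrt{1+t^2}\Bigr).
\end{align*}
The minima are attained at $s=t=0$, where they have the required values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable-th}]
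Choose $\delta\in(0,1/2]$ with $(2+\delta)/\sqrt2\le L$. Rescale all the spaces
$Z$ in Theorem \ref{FS-th} by one fixed factor, so that their diameters are at
most $\delta$. Form $\hat Z$ and divide its metric by $\sqrt2$. The nonzero
distances of the resulting spaces lie in one finite set
$\Lambda\subseteq[1,L]$, and the construction is effective. By Lemma
\ref{gadget-lemma}, an algorithm for $\Lambda$ would contradict Theorem
\ref{FS-th}.
\end{proof}

\section{Proof of Theorem \ref{distortion-th}}\label{distortion-sec}

For positive integers $m$ and $k$, let $T_{m,k}=(\Z/2m\Z)^k$, with standard
generators $e_1,\dots,e_k$. Let $\rho(x,y)$ be the maximum over the coordinates
of the cyclic distance. The nonzero values of the metric $\rho$ are
$1,\dots,m$.

\begin{proposition}\label{torus-prop}
Let $f$ be a map from $T_{m,k}$ to a $\CAT$ space $(Y,d)$ such that
$d(f(x),f(y))\le1$ whenever $\rho(x,y)=1$. Then there are $x,y$ with
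$\rho(x,y)=m$ and
\[
d(f(x),f(y))\le\sqrt2+m\sqrt{2/k}.
\]
\end{proposition}

\begin{proof}
We may assume that $Y$ is complete. For $0\le j\le k$, let
$Q_j=\{0,1\}^j\times\{0\}^{k-j}$. Let $b_j(x)$ and $v_j(x)$ be the barycenter
and the variance of the image under $f$ of the uniform measure on $x+Q_j$. We
have $v_0(x)=0$, and $v_j(x)\le1/2$ by \eqref{half}.

The set $x+Q_j$ is the disjoint union of $x+Q_{j-1}$ and $x+e_j+Q_{j-1}$. Apply
\eqref{variance} to both halves with $z=b_j(x)$, and take the mean. Since
$d(z,b)^2+d(z,b')^2\ge\frac12d(b,b')^2$ for all $b,b'$, we get
\[
v_j(x)\ge\frac{v_{j-1}(x)+v_{j-1}(x+e_j)}2
+\frac14d\bigl(b_{j-1}(x),b_{j-1}(x+e_j)\bigr)^2 .
\]
Let $x$ be uniform in $T_{m,k}$. Take expectations and sum over $j$. The
variances telescope, so for some $j$ the map $b=b_{j-1}$ satisfies
\[
\Ex\,d(b(x),b(x+e_j))^2\le2/k .
\]
Let $q$ be uniform in $Q_{j-1}$ and independent of $x$. Then
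\begin{multline*}
d\bigl(f(x+q),f(x+q+me_j)\bigr)\le d\bigl(f(x+q),b(x)\bigr)\\
+\sum_{l=0}^{m-1}d\bigl(b(x+le_j),b(x+(l+1)e_j)\bigr)
+d\bigl(b(x+me_j),f(x+me_j+q)\bigr).
\end{multline*}
The first and the last term on the right have mean square
$\Ex\,v_{j-1}(x)\le1/2$. Each term of the sum has mean square at most $2/k$.
Hence the left side has mean at most $\sqrt2+m\sqrt{2/k}$.
\end{proof}

The next lemma is a special case of a theorem of Deza and Maehara \cite{DM}.
We include a short proof.

\begin{lemma}\label{snowflake-lemma}
Let $0<\beta\le1$, and suppose that $m^{2\beta}(p^{2\beta}-1)\le1/p$. Then every
subset of $(T_{m,k},\rho^\beta)$ with at most $p$ points embeds isometrically
into a Euclidean space.
\end{lemma}

\begin{proof}
Let $A$ be such a subset. For $x,y\in A$, let $u(x,y)$ be the least $t$ such
that $x$ and $y$ are joined by a chain in $A$ with $\rho$-steps at most $t$.
Then $u$ is an ultrametric, and $1\le u\le\rho\le pu$ off the diagonal.
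Therefore $0\le\rho^{2\beta}-u^{2\beta}\le1/p$.

Let $(a_x)_{x\in A}$ be real numbers with sum $0$. For $\tau\ge0$, let
$\mathcal P_\tau$ be the partition of $A$ into the classes of the equivalence
relation $u^{2\beta}\le\tau$. For $\tau<1$ it consists of singletons. Hence
\[
\sum_{x,y}a_xa_y\,u(x,y)^{2\beta}
=-\int_0^\infty\sum_{P\in\mathcal P_\tau}
\Bigl(\sum_{x\in P}a_x\Bigr)^2d\tau\le-\sum_xa_x^2 .
\]
Replacing $u$ by $\rho$ changes the left side by at most
$p^{-1}(\sum|a_x|)^2\le\sum a_x^2$. Thus
$\sum a_xa_y\,\rho(x,y)^{2\beta}\le0$. This is Schoenberg's criterion \cite{Sc}
for $(A,\rho^\beta)$ to be Euclidean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distortion-th}]
Let $X$ have aspect ratio at most $L$, and scale it so that its smallest nonzero
distance is $1$. By Theorem \ref{embedding-th}, the metric
$\min\{d_X,\sqrt2\}$ embeds isometrically into a $\CAT$ space. Hence
$c(X)\le L/\sqrt2$.

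For the converse, put $\beta=\log L/\log m$, so that $m^\beta=L$. Choose $m$ so
large that $\beta\le1$ and $L^2(p^{2\beta}-1)\le1/p$. The space
$X=(T_{m,k},\rho^\beta)$ has aspect ratio $L$, and Lemma \ref{snowflake-lemma}
applies to it. Suppose that $f\colon X\to Y$ has distortion $c$, where $Y$ is
$\CAT$. Rescale $Y$ so that
\[
c^{-1}\rho(x,y)^\beta\le d_Y(f(x),f(y))\le\rho(x,y)^\beta .
\]
Proposition \ref{torus-prop} gives $L/c\le\sqrt2+m\sqrt{2/k}$. It remains to
take $k$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli-coro}]
Assume $(1)$. Proposition \ref{torus-prop}, after rescaling, gives
$\omega(m)\le(\sqrt2+m\sqrt{2/k})\,\Omega(1)$ for all $m$ and $k$. Letting
$k\to\infty$ and then $m\to\infty$ yields $(2)$.

Assume $(2)$, and put $d'(x,y)=\max\{\omega(d_X(x,y)),\Omega(1)\}$ for $x\ne y$.
These numbers lie in $[\Omega(1),\sqrt2\,\Omega(1)]$. So $d'$ is a metric, and
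Theorem \ref{embedding-th} applies to it. Since
$\omega(d_X)\le d'\le\Omega(d_X)$, we obtain $(1)$.
\end{proof}

\section{An entropy estimate}\label{entropy-sec}

The uniform law on $[1,2]^{E_n}$ satisfies \eqref{quad} and has entropy $0$. We
show that a symmetric law that satisfies \eqref{quad} and has nearly as much
entropy cannot often produce values much below $1$. The conditioning scheme in
the proof is the one used in \cite{KMPS}. In this section $C$ denotes an
absolute constant whose value may change from line to line.

\begin{lemma}\label{entropy-lemma}
Let $D$ be a random vector in $[0,2]^{E_n}$ that has a density and satisfies
\eqref{quad} almost surely. Assume that its law is invariant under permutations
of $[n]$, and that $h(D)\ge-\theta|E_n|$ with $0\le\theta\le1$. Then for
$e\in E_n$ and $0<s<1/2$,
\[
\Prob(D_e\le1-2s)\le C\,\frac{\theta+n^{-1/15}}{s^2}.
\]
\end{lemma}

\begin{proof}
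We may assume that $n$ is large. Put $\eta=\theta+n^{-1/15}$. Since $h(D)$ is
finite and the coordinates are bounded, the chain rule shows that all entropies
below are finite.

\textsc{Step 1}: \emph{Choice of the conditioning.}
Let $F_m$ be the family of the coordinates $D_{ij}$ with $\min\{i,j\}\le m$. For
$e\subseteq\{m+1,\dots,n\}$, put $h_m=h(D_e\mid F_m)$. This does not depend on
$e$, it is nonincreasing in $m$, and $h_0\le\log2$. By the chain rule,
\[
-\theta\binom n2\le h(D)\le mn\log2+\binom{n-m}2h_m .
\]
Hence
\begin{equation}\label{hm-lower}
h_m\ge-2\theta-Cn^{-1/2}\qquad(m\le2\sqrt n).
\end{equation}
By the pigeonhole principle, we can fix $m\le2\sqrt n-2$ with
$h_m-h_{m+2}\le Cn^{-1/2}$.

\textsc{Step 2}: \emph{Near independence on four points.}
Let $x,y,z,w$ be the points $m+1,\dots,m+4$, and let $W\in\R^6$ consist of the
coordinates $D_e$ with $e\subseteq\{x,y,z,w\}$. For $e=\{z,w\}$, the other five
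coordinates of $W$ belong to $F_{m+2}$. So the entropy of $D_e$, given $F_m$ and
those five coordinates, is at least $h_{m+2}$. By symmetry this holds for each
of the six pairs. The chain rule gives $h(W\mid F_m)\ge6h_{m+2}$.

Let $\nu$ be the conditional law of $W$ given $F_m$, let $\nu_e$ be its
marginals, and let $\pi$ be their product. Then
\[
\Ex\,\mathrm{KL}(\nu\,\|\,\pi)=6h_m-h(W\mid F_m)\le Cn^{-1/2}.
\]
Let $S\subseteq\R^6$ be the half-space defined by the inequality \eqref{quad}
for $(x,y,z,w)$. Since $\nu(S)=1$, \eqref{KL} gives
\begin{equation}\label{outside}
\Ex\,(1-\pi(S))\le Cn^{-1/2}.
\end{equation}

\textsc{Step 3}: \emph{Quantiles.}
Put $\delta=n^{-1/14}$. Almost surely $\nu_e$ has a density. Let $a_e<b_e$ be
the least numbers with $\nu_e([0,a_e])=\delta$ and $\nu_e([0,b_e])=1-\delta$.
If
\[
b_{xz}+b_{yw}>a_{xy}+a_{yz}+a_{zw}+a_{wx},
\]
then $1-\pi(S)\ge\delta^6$. By \eqref{outside} and Markov's inequality, this
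event has probability at most $Cn^{-1/2}\delta^{-6}=C\delta$. The law of
$(a_e,b_e)$ is the same for all six pairs. Fix one pair $e$, and write $a=a_e$,
$b=b_e$ and $\ell=b-a\in(0,2]$. Taking expectations, we get
$2\,\Ex\,b\le4\,\Ex\,a+C\delta$, and so
\begin{equation}\label{length-upper}
\Ex\,(\ell-1)\le-\tfrac12\Ex\,(2-b)+C\delta .
\end{equation}

On the other hand, \eqref{grouping} applied to $\nu_e$ gives
\[
h_m\le H(2\delta)+2\delta\log2+(1-2\delta)\,\Ex\log\ell .
\]
Together with \eqref{hm-lower}, this shows that $\Ex\log\ell\ge-C\eta$. On
$(0,2]$ we have $\log\ell\le(\ell-1)-\frac18(\ell-1)^2$. Using
\eqref{length-upper}, we conclude that
\[
\tfrac18\Ex\,(\ell-1)^2+\tfrac12\Ex\,(2-b)\le C\eta .
\]
Both integrands are nonnegative. If $2-b<s$ and $\ell-1<s$, then
$a=b-\ell>1-2s$. So Markov's inequality gives $\Prob(a\le1-2s)\le C\eta/s^2$.
Since $\Prob(D_e\le a)=\delta\le\eta$, the lemma follows.
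\end{proof}

\section{Proof of Theorem \ref{main-th}}\label{main-sec}

\subsection{Real distances}
Here convexity turns Lemma \ref{entropy-lemma} into a bound for all coordinates
at once.

\begin{proof}[Proof of Theorem \ref{main-th} $(2)$]
By rescaling, we may replace the diameter bound $1$ by $\sqrt2$. Let
$K\subseteq(0,2]^{E_n}$ be the set of vectors of squared distances of the
metrics in question, and let $D$ be uniform on $K$. By Theorem \ref{known-th},
$K$ is convex. It is invariant under permutations of $[n]$, and it contains
$[1,2]^{E_n}$ by Theorem \ref{embedding-th}. Thus
$h(D)=\log\operatorname{vol}K\ge0$.

Put $\Phi(t)=\Prob(D_e\le t)$ and $s=n^{-1/70}$, and let $n$ be large. Lemma
\ref{entropy-lemma} with $\theta=0$ gives $\Phi(1-2s)\le Cn^{-1/15}s^{-2}$.

Next we claim that $\Phi(1+s)\ge s^2$. Subadditivity of entropy gives
$h(D_e)\ge0$. If the claim were false, then \eqref{grouping} with $I=[1+s,2]$
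would give $h(D_e)\le H(s^2)+s^2-s/2<0$.

Since $4/70<1/15$, these two estimates yield $\Phi(1-2s)\le\frac12\Phi(1+s)$.
The function $\Phi$ is log-concave by the Brunn--Minkowski inequality. Therefore
\[
\Phi(1+s-3sj)\le2^{-j}\qquad(j\ge1).
\]
Take $j=\lceil3\log_2n\rceil$ and sum over $e\in E_n$. With probability at least
$1-1/n$, all coordinates of $D$ exceed $1-3sj$. The aspect ratio is then at most
$\sqrt2\,(1+O(s\log n))$.

Truncate the metric at $\sqrt2/(1+s)$ times its smallest nonzero distance. This
changes it by a distortion of $1+O(s\log n)\le1+n^{-1/80}$. By Theorem
\ref{embedding-th}, the truncated metric embeds isometrically into a symmetric
space of noncompact type.
\end{proof}

\subsection{Integer squared distances}
Fix $r\ge1$ and put $q=r+1$. Let $\mathcal K_n$ be the set of all
$D\in\{1,\dots,2r\}^{E_n}$ that satisfy \eqref{quad}. It contains the
$q^{|E_n|}$ elements of $\{r,\dots,2r\}^{E_n}$. We will show that it contains
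few others.

Fix $\varepsilon>0$ so small that $\beta=13r^2\varepsilon$ satisfies
$\beta\le1/2$ and
\begin{equation}\label{epsilon}
e^{H(\beta)}(4r^2)^\beta(q^2-1)<q^2-\tfrac12 .
\end{equation}
Put $t=\lceil\varepsilon n\rceil$.

\begin{definition}
An element $D\in\mathcal K_n$ is \emph{rich} if for any three disjoint sets
$A,B,C\subseteq[n]$ of size $t$ there are $a\in A$, $b\in B$ and $c\in C$ with
\begin{equation}\label{triple}
D_{ab}=D_{bc}=r,\qquad D_{ac}=2r .
\end{equation}
Let $\mathcal N_n$ be the set of elements of $\mathcal K_n$ that are not rich.
\end{definition}

\begin{lemma}\label{rich-lemma}
There is $\gamma_1>0$ such that $|\mathcal N_n|\le e^{-\gamma_1n^2}q^{|E_n|}$
for all large $n$.
\end{lemma}

\begin{proof}
Otherwise $|\mathcal N_n|\ge e^{-o(n^2)}q^{|E_n|}$ along a sequence of values of
$n$, to which we now restrict ourselves. Let $D$ be uniform on $\mathcal N_n$.
Let $(U_e)_{e\in E_n}$ be independent of each other and of $D$, and uniform on
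$[0,1]$. Put
\[
D'_e=(D_e+1+U_e)/q\in[0,2].
\]
The vector $D'$ satisfies \eqref{quad}, because the terms $1+U_e$ add at most
$4$ to the left side and at least $4$ to the right side. Its law is permutation
invariant, and
\[
h(D')=\log|\mathcal N_n|-|E_n|\log q\ge-o(n^2).
\]
If $D_e<r$ and $U_e\le1/2$, then $D'_e\le1-1/(2q)$. So Lemma
\ref{entropy-lemma} with $s=1/(4q)$ gives $\Prob(D_e<r)\to0$. By Markov's
inequality, there are numbers $k_n=o(n^2)$ such that at least half of the
elements of $\mathcal N_n$ have at most $k_n$ coordinates below $r$.

We count these elements. There are $e^{o(n^2)}$ choices for the coordinates
below $r$ and their values. There are at most $4^n$ choices for sets $A,B,C$
that witness the failure of richness. Index their elements as $a_i,b_i,c_i$,
with $i\in\Z/t\Z$. No two of the $t^2$ triples $(a_i,b_j,c_{i+j})$ share a pair,
so at least $t^2-k_n$ of them involve no coordinate below $r$. Each of those
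triples must avoid \eqref{triple}, and so has at most $q^3-1$ possible values.
Hence
\[
\tfrac12|\mathcal N_n|\le e^{o(n^2)}\,q^{|E_n|}\,(1-q^{-3})^{t^2-k_n}.
\]
Since $t\ge\varepsilon n$, this contradicts our assumption.
\end{proof}

\begin{lemma}\label{extension-lemma}
Let $n$ be large, let $D\in\mathcal K_n$ be rich, and put $x=n+1$ and $y=n+2$.
Then $D$ has at most $(q^2-\frac12)^n$ extensions to an element of
$\mathcal K_{n+2}$ with $D_{xy}<r$.
\end{lemma}

\begin{proof}
Given such an extension, color each $v\in[n]$ by the pair $(D_{xv},D_{yv})$.
There are $4r^2$ possible colors. Let $T$ be the set of colors that are used at
least $3t$ times. We claim that $|T|\le q^2-1$. We may assume that $T$ is not
empty.

Let $l$ and $u$ be the least and the greatest first coordinate of a color in
$T$. Choose disjoint sets $A,B,C$ of size $t$ such that $D_{xv}=l$ on $A\cup C$
and $D_{xv}=u$ on $B$. Take $a,b,c$ as in \eqref{triple}. Then \eqref{quad} for
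$(x,a,b,c)$ reads $u+2r\le2l+2r$. Therefore
\[
u-l+1\le u/2+1\le q,
\]
and $u-l+1=q$ only if $l=r$ and $u=2r$. The same holds for the second
coordinate. So if the claim fails, then $T=\{r,\dots,2r\}^2$.

In that case, richness provides a point $a$ of color $(2r,r)$ and a point $b$ of
color $(r,2r)$ with $D_{ab}=r$. Now \eqref{quad} for $(x,y,a,b)$ reads
$4r\le D_{xy}+3r$. This contradicts $D_{xy}<r$, and proves the claim.

At most $12r^2t\le\beta n$ points have a color outside $T$, and $[n]$ has at
most $e^{H(\beta)n}$ subsets of size at most $\beta n$. An extension is
determined by $D_{xy}$ and the coloring. So the number of extensions is at most
\[
r\,2^{4r^2}\,e^{H(\beta)n}\,(4r^2)^{\beta n}\,(q^2-1)^n .
\]
The lemma now follows from \eqref{epsilon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-th} $(1)$]
An element of $\mathcal K_{n+2}$ either belongs to $\{r,\dots,2r\}^{E_{n+2}}$,
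or has a coordinate $D_{xy}<r$. In the second case, deleting $x$ and $y$ leaves
an element of $\mathcal K_n$, which is either rich or in $\mathcal N_n$. By Lemma
\ref{extension-lemma}, for large $n$,
\[
|\mathcal K_{n+2}|\le q^{|E_{n+2}|}+\binom{n+2}2
\Bigl(|\mathcal K_n|\,(q^2-\tfrac12)^n+|\mathcal N_n|\,(2r)^{2n+1}\Bigr).
\]
Put $\alpha_n=|\mathcal K_n|\,q^{-|E_n|}$, and note that
$|E_{n+2}|=|E_n|+2n+1$. By Lemma \ref{rich-lemma}, there is $\gamma_2>0$ such
that
\[
\alpha_{n+2}\le1+e^{-\gamma_2n}(\alpha_n+1)
\]
for all large $n$. This shows first that $(\alpha_n)$ is bounded, and then that
$\alpha_n\le1+e^{-\gamma n}$ for some $\gamma>0$ and all large $n$.

The vectors of squared distances of the $\Cycl_4(0)$ metrics under
consideration all belong to $\mathcal K_n$. By Theorem \ref{embedding-th}, every
element of $\{r,\dots,2r\}^{E_n}$ comes from a metric that embeds isometrically
into a $\CAT$ space, and that metric is in particular $\Cycl_4(0)$. Hence the
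proportion of embeddable metrics is at least $1/\alpha_n\ge1-e^{-\gamma n}$.
\end{proof}

\end{document}
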